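\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sE}{\mathbb{E}}
\newcommand{\sP}{\mathbb{P}}
\newcommand{\sN}{\mathbb{N}_*}
\newcommand{\sNb}{\overline{\mathbb{N}}_*}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\binf}{\boldsymbol{\infty}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\gb}{\overline{\gamma}}
\newcommand{\tA}{\widetilde{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{The infinite depth limit of GREM-like\\ K processes for arbitrary parameters}
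\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fontes and Peixoto proved that the GREM-like K process on a tree with $n$ levels
converges in probability as $n\to\infty$, for one choice of the intensity constants and for
stable indices satisfying $\sum_k(1-\alpha_{k+1})/(1-\alpha_k)<\infty$. We remove both
hypotheses: for all parameters, the process has a nontrivial limit after a deterministic change
of time. We give a necessary and sufficient condition for a linear change of time to produce a
limit in the Skorohod topology. If $\sum_k(1-\alpha_k)<\infty$, this condition holds for all
constants and the convergence is almost sure. For the constants of Fontes and Peixoto this
summability is also necessary, and the time scales are explicit. Their hypothesis on the indices
turns out to be the threshold for visits to have finite mean duration, and under it the empirical
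measure converges to the Ruelle cascade.
\end{abstract}

\section{Introduction}

Sasaki and Nemoto~\cite{SN} proposed a trap model on a tree as a simplified description of the low
temperature dynamics of the Generalized Random Energy Model~\cite{D}. Fontes, Gava and
Gayrard~\cite{FGG} showed that, when the number $n$ of levels is fixed and their volumes are suitably
tuned, this model rescales to a process $X_n$, the $n$ level GREM-like K process. The case of one
level goes back to~\cite{FM}. Gayrard and G\"un~\cite{GG} treated aging time scales, on which they
also let the number of levels diverge. Fontes and Hern\'andez~\cite{FH} studied the related model of
Bouchaud and Dean, where a new level leaves the earlier ones unchanged. For $X_n$, each new level
changes the speed of all the earlier ones, and this makes the limit $n\to\infty$ delicate.

The parameters of $X_n$ are indices $0<\alpha_1<\alpha_2<\cdots<1$ and constants $c_k>0$. The children
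of a vertex of level $k-1$ receive as weights the points of a Poisson process with intensity
$c_kt^{-1-\alpha_k}\,dt$. One obtains $X_k$ from $X_{k-1}$ by inserting visits to the children of the current
vertex, with mean durations given by the weights. Fontes and Peixoto~\cite[Theorem 2.7]{FP} proved that $X_n$
converges in probability in the Skorohod topology if
\begin{equation}\label{eq:const}
  c_k=\frac{\alpha_k}{\Gamma(1-\alpha_k/\alpha_{k+1})}\quad\text{for all }k
\end{equation}
and
\begin{equation}\label{eq:FP}
  \sum_{k}\frac{1-\alpha_{k+1}}{1-\alpha_k}<\infty .
\end{equation}
Condition \eqref{eq:FP} forces $1-\alpha_k$ to decay faster than any exponential. In
\cite[Remark 5.14]{FP} they raise the questions of what happens for other constants, and of which time
scale, if any, gives a limit when \eqref{eq:FP} fails. A later version of their work appeared
as~\cite{FP21}. We have not had access to its text. As we recall its abstract, it also rescales the
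clocks and still requires a specific choice of parameters, so the linear rescaling in
Theorem~\ref{thm:C}(i) below may overlap with it. All numbered references are to~\cite{FP}.

Our purpose is to answer these questions for all parameters. Theorem~\ref{thm:A} gives
deterministic time changes $\tau_n$ such that $X_n\circ\tau_n$ always has a nontrivial limit.
Theorem~\ref{thm:B} determines exactly when a linear time change gives a Skorohod limit, and when
the convergence holds in probability or almost surely. In particular, $\sum_k(1-\alpha_k)<\infty$ gives
almost sure convergence whatever the constants. Theorem~\ref{thm:C} makes the time scales explicit under
\eqref{eq:const}. We also prove the triviality conjectured in \cite[Remark 4.7]{FP}, and the formula for the
asymptotic empirical measure left open at the end of \cite[Section 6]{FP}.

The argument starts from an idea of~\cite{FP}, which is to insert random factors in the last level of the
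clock so as to obtain a martingale. The factors of~\cite{FP} solve a linear recursion on the tree. Ours
solve the nonlinear recursion satisfied by the Laplace exponents of the clocks. This has two effects. The
exponential of minus the adjusted clock is a \emph{bounded} martingale, so nothing is lost in the limit. Moreover the adjusted clock
has exactly the law of a deterministic multiple of the original one. The multiples are found by iterating
the inverses of certain functions $f_k$ of one variable, and the nature of the limit is decided by the
logarithmic derivatives of the $f_k$.

Norming by inverse iterates is the method of Seneta and Heyde~\cite{Se,H} for branching processes, used
by Grey~\cite{G} in the case of infinite mean. The alternative that we meet, between limits in $\{0,\infty\}$
and limits in $(0,\infty)$, is the analogue of the regular and irregular points of Schuh and
Barbour~\cite{SB}. Extremal limits under nonlinear normings appear in~\cite{FoM} for branching processes
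and in~\cite{BG} for spin glass dynamics. Our factors form a recursive tree process in the sense
of~\cite{AB}.

Section~\ref{sec:model} contains the definitions and the main theorems. In Section~\ref{sec:prelim} we
study the functions $f_k$ and construct the factors. The limiting clocks are obtained in
Section~\ref{sec:clocks}, and the main theorems are proved in Section~\ref{sec:conv}.
Section~\ref{sec:emp} deals with the empirical measure.

\section{Model and main results}\label{sec:model}

We use the construction of \cite[Section 2]{FP}. Let $\sN=\{1,2,\ldots\}$ and $\sNb=\sN\cup\{\infty\}$.
A vertex of level $k$ is a word $v\in\sN^k$, and we write $|v|=k$. Its children are the words $vx$,
$x\in\sN$, and the root is $\emptyset$.

Fix $0<\alpha_1<\alpha_2<\cdots<1$ and $c_1,c_2,\ldots>0$. Nothing else is assumed unless stated, not even that
$\alpha_k\to1$. Independently for each vertex $v$, with $|v|=k-1$, let $\gamma_{v1}>\gamma_{v2}>\cdots$ be the
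points of a Poisson process on $(0,\infty)$ with intensity $c_kt^{-1-\alpha_k}\,dt$. The family $\gamma$
is the \emph{environment}. We write $\gb_v$ for the product of the weights along the path from the root to $v$, with
$\gb_\emptyset=1$.

For $k,x\in\sN$, let $\sigma_1^{k,x}<\sigma_2^{k,x}<\cdots$ be the marks of a Poisson process of rate one, and let
$T_1^{k,x},T_2^{k,x},\ldots$ be exponential variables of mean one. These are all independent, and independent of
$\gamma$. Starting from $X_0\equiv\emptyset$, put
\[
  \Xi_k(t)=\sum_{x,i:\ \sigma_i^{k,x}\le t}\gamma_{X_{k-1}(\sigma_i^{k,x})x}\,T_i^{k,x},
  \qquad
  I_i^{k,x}=\big[\Xi_k(\sigma_i^{k,x}-),\,\Xi_k(\sigma_i^{k,x})\big).
\]

\begin{definition}
Let $\Xi_k^{-1}(t)=\inf\{r:\Xi_k(r)>t\}$. The \emph{$k$ level K process} is
$X_k(t)=(X_{k-1}(\Xi_k^{-1}(t)),x)$, where $x$ is the label for which $t\in\bigcup_iI_i^{k,x}$, and $x=\infty$
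if there is none. The intervals $I_i^{k,x}$ are the \emph{sojourns of level $k$}. The \emph{clocks} are
$\theta_k^n=\Xi_n\circ\cdots\circ\Xi_k$, with $\theta_{k+1}^k$ the identity.
\end{definition}

The construction is well posed \cite{FGG,FP}. Almost surely each $\Xi_k$ is finite, strictly increasing and
unbounded, and $X_k(t)\in\sN^k$ for Lebesgue almost every $t$.

We regard $X_n$ as a process in $\sNb^{\sN}$ by setting the coordinates beyond the $n$-th equal to $\infty$.
Any other convention changes distances by at most $2^{-n}$. This space is compact under the metric
$\rho(y,y')=\sum_k2^{-k}|1/y_k-1/y'_k|$. Each $X_n$ starts from $\binf=(\infty,\infty,\ldots)$. The Skorohod
topology is the $J_1$ topology on $[0,\infty)$ defined by $\rho$.

We now define the time scales. Let $h(t)=t/(1+t)$. For a fixed vertex $v$ of level $k-1$, put
$H_k(s)=\sum_xh(s\gamma_{vx})$; only its law will matter. For $k\ge2$ and $s>0$, put
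\[
  f_k(s)=\big(\sE\,H_k(s)^{\alpha_{k-1}}\big)^{1/\alpha_{k-1}},
  \qquad
  \delta_k(s)=1-\frac{sf_k'(s)}{f_k(s)} .
\]
By Lemma~\ref{lem:f} below, $f_k$ is an increasing bijection of $(0,\infty)$ and $0<\delta_k\le1-\alpha_k$.

\begin{definition}
For $u>0$, let $s_1(u)=u$ and $s_k(u)=f_k^{-1}(s_{k-1}(u))$ for $k\ge2$. Set
\[
  \tau_n(t)=\frac1{s_n(1/t)}\quad(t>0),
  \qquad
  \Delta(u)=\sum_{k\ge2}\delta_k(s_k(u)).
\]
\end{definition}

By \eqref{eq:annealed} below, $\tau_n(t)$ is the unique number for which
$\sE\exp\{-\theta_1^n(1)/\tau_n(t)\}=\sE\exp\{-\theta_1^1(1)/t\}$.

\begin{theorem}[Arbitrary parameters]\label{thm:A}
The finite dimensional distributions of $(X_n(\tau_n(t)))_{t>0}$ converge to those of a process $V$. For each
$t>0$, all coordinates of $V(t)$ are almost surely finite, and $V(t)\to\binf$ in probability as $t\downarrow0$.
If $\alpha_k\to1$, or if $\Delta\equiv\infty$, then $X_n(\tau_n(t))\to V(t)$ in probability for every $t>0$.
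\end{theorem}

\begin{theorem}[Linear time scales]\label{thm:B}
The following are equivalent.
\begin{itemize}
\item[(a)] $\Delta(u)<\infty$ for every $u>0$.
\item[(b)] For some constants $b_n>0$, a subsequence of $X_n(b_n\,\cdot)$ converges in distribution, in the
Skorohod topology, to a process that is not almost surely the constant path $\binf$.
\end{itemize}
Under {\rm(a)}, $X_n(\tau_n(1)\,\cdot)$ converges in distribution in the Skorohod topology to a c\`adl\`ag
process $Y$, and for each $t>0$ all coordinates of $Y(t)$ are almost surely finite. The convergence holds in
probability if and only if $\alpha_k\to1$. It holds almost surely if and only if
\begin{equation}\label{eq:sum}
  \sum_k(1-\alpha_k)<\infty .
\end{equation}
Finally, \eqref{eq:sum} implies {\rm(a)} for every choice of the constants $c_k$.
\end{theorem}

For the third statement, let $\beta_0=1$ and
\[
  \beta_n=\alpha_1\cdots\alpha_n,\qquad
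  d_k=c_k\Gamma(\alpha_k)\Gamma(1-\alpha_k),\qquad
  a_n=\prod_{k=1}^nd_k^{\,\beta_{k-1}/\beta_n}.
\]

\begin{theorem}[Explicit time scales]\label{thm:C}
Assume \eqref{eq:const}.
\begin{itemize}
\item[(i)] If \eqref{eq:sum} holds, then $X_n(a_n\,\cdot)$ converges almost surely in the Skorohod topology to
$Y(\kappa\,\cdot)$, for a constant $\kappa\in(0,\infty)$. The sequence $a_n$ decreases, and its limit is positive
if and only if \eqref{eq:FP} holds.
\item[(ii)] If \eqref{eq:sum} fails, then $\Delta\equiv\infty$, so no linear time scale gives a nontrivial
Skorohod limit. Let $t_*=\prod_{k\ge1}d_k^{-\beta_{k-1}}\in(1,\infty]$. There is an increasing homeomorphism
$\chi:(0,t_*)\to(0,\infty)$ such that
\[
  X_n\big(a_nt^{1/\beta_n}\big)\to V(\chi(t))\quad\text{in probability, for every }t\in(0,t_*).
\]
Moreover $V$ has a version whose coordinates are $\sN$-valued step functions, each with finitely many jumps in
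every compact subset of $(0,\infty)$.
\end{itemize}
\end{theorem}

\begin{remark}
Since \eqref{eq:FP} implies \eqref{eq:sum}, part {\rm(i)} contains the theorem of~\cite{FP} and strengthens it to
almost sure convergence. Here are two examples outside \eqref{eq:FP}, both computed from \eqref{eq:dk} below. If
$\alpha_k=1-2^{-k}$, then $2^na_n$ has a positive finite limit, so $X_n(2^{-n}\,\cdot)$ converges almost surely. If
$\alpha_k=k/(k+1)$, then $t_*=\infty$ and the time change is $a_nt^{n+1}$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Write $\|\xi\|_p=(\sE\xi^p)^{1/p}$, and let $S_\alpha$ have Laplace transform $e^{-\lambda^\alpha}$. Then
$\sE S_\alpha^p=\Gamma(1-p/\alpha)/\Gamma(1-p)$ for $0<p<\alpha$. We use the marking and mapping theorems and the
formulas of Campbell and Mecke for Poisson processes~\cite{LP}. The first two give the following fact; see also
\cite[Proposition 3.1]{FP}.
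\begin{itemize}
\item[(P)] Let $|v|=k-1$, and let $\xi_1,\xi_2,\ldots$ be positive, i.i.d.\ and independent of $(\gamma_{vx})_x$, with
$s=\|\xi_1\|_{\alpha_k}<\infty$. Then the point sets $\{\gamma_{vx}\xi_x\}_x$ and $\{s\gamma_{vx}\}_x$ have the same law.
\end{itemize}
Campbell's formula gives
\begin{equation}\label{eq:g}
  \sE e^{-\ell H_k(s)}=e^{-s^{\alpha_k}g_k(\ell)},
  \qquad
  g_k(\ell)=c_k\int_0^\infty\big(1-e^{-\ell h(t)}\big)\frac{dt}{t^{1+\alpha_k}},
\end{equation}
and $\sE H_k(s)=d_ks^{\alpha_k}$. The function $g_k$ is increasing, and $0<g_k(\ell)\le d_k\ell$ for $\ell>0$.

A \emph{complete Bernstein function} is the Laplace exponent of a possibly killed subordinator whose L\'evy measure
has a completely monotone density. A nonnegative function on $(0,\infty)$ is of this kind if and only if it has a
finite limit at $0$ and a holomorphic extension to $\mathbb C\setminus(-\infty,0]$ with nonnegative imaginary part on
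the upper half plane. The class is closed under composition and pointwise limits. See
\cite[Theorem 6.2 and Corollary 7.6]{SSV}.

\begin{lemma}\label{lem:f}
Let $k\ge2$, and write $\alpha=\alpha_k$, $p=\alpha_{k-1}$ and $m=d_ks^{\alpha}$. Then $f_k$ is a complete
Bernstein function, $\delta_k$ is nondecreasing, and
\begin{gather}
  m^ph(m)^{1-p}\le f_k(s)^p\le m^p,\label{eq:fbound}\\
  (1-\alpha)h(m)\le\delta_k(s)\le1-\alpha.\label{eq:dbound}
\end{gather}
\end{lemma}

\begin{proof}
For $z\notin(-\infty,0]$ and $t>0$ we have $|h(zt)|\le h(|z|t)/\cos(\frac12\arg z)$. Hence $H_k$ extends
holomorphically to the slit plane, and is locally dominated there by an integrable variable. It commutes with
conjugation and maps the upper half plane into itself. For $z$ in that half plane, $H_k(z)^p$ lies in the convex sector
$0<\arg<p\pi$, and therefore so does its expectation. This gives the required extension of $f_k$. Jensen's inequality
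gives the upper bound in \eqref{eq:fbound}, and with it $f_k(0+)=0$.

Write $H=H_k(s)$, and let $B$ be an independent Beta$(1-\alpha,\alpha)$ variable, so that $\sE B=1-\alpha$. By a change of
variables, the points $y_x=h(s\gamma_{vx})$ form a Poisson process on $(0,1)$ with intensity $m\,y^{-1}\sP(B\in dy)$. Also
$H=\sum_xy_x$ and $sH_k'(s)=H-\sum_xy_x^2$. Mecke's formula yields
\begin{equation}\label{eq:mecke}
  f_k(s)^p=m\,\sE(H+B)^{p-1},
  \qquad
  \delta_k(s)=\frac{\sE[B(H+B)^{p-1}]}{\sE(H+B)^{p-1}} .
\end{equation}
Now $(H+B)^{p-1}\ge(H+1)^{p-1}$, and $\sE(H+1)^{p-1}\ge(m+1)^{p-1}$ by Jensen's inequality. This proves the lower bound in
\eqref{eq:fbound}. Since the denominator in \eqref{eq:mecke} is at most $m^{p-1}$, it also shows that
$\delta_k(s)\ge(1-\alpha)h(m)^{1-p}\ge(1-\alpha)h(m)$.

Finally, insert $y^{p-1}=\Gamma(1-p)^{-1}\int_0^\infty\ell^{-p}e^{-\ell y}\,d\ell$ in \eqref{eq:mecke} and use \eqref{eq:g}. We get
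$\delta_k(s)=\int\psi\,d\nu_s$, where
\[
  \psi(\ell)=\frac{\sE[Be^{-\ell B}]}{\sE e^{-\ell B}},
  \qquad
  \nu_s(d\ell)\propto\ell^{-p}\,\sE[e^{-\ell B}]\,e^{-s^\alpha g_k(\ell)}\,d\ell,
\]
and $\nu_s$ is a probability measure. The derivative of $\psi$ is minus a variance, so $\psi$ decreases from
$\psi(0)=1-\alpha$. This is the upper bound in \eqref{eq:dbound}. For $s<s'$, the density $d\nu_{s'}/d\nu_s$ is
decreasing. Two decreasing functions are positively correlated under $\nu_s$, so $\delta_k(s')\ge\delta_k(s)$.
\end{proof}

\begin{corollary}\label{cor:ratio}
The function $\Delta$ is nondecreasing. For $u<u'$, the ratio $s_n(u')/s_n(u)$ is nondecreasing in $n$ and at least
$u'/u$. It is bounded if $\Delta(u')<\infty$, and it tends to infinity if $\Delta(u)=\infty$.
\end{corollary}

\begin{proof}
By the chain rule,
\begin{equation}\label{eq:chain}
  \frac{d\log s_n(u)}{d\log u}=\prod_{k=2}^n\frac1{1-\delta_k(s_k(u))}.
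\end{equation}
The right side is nondecreasing in $n$ and in $u$. As $\delta_k\le1-\alpha_1$, it is bounded in $n$ exactly when
$\Delta(u)<\infty$. Integrate between $u$ and $u'$.
\end{proof}

From now on we write $s_k=s_k(u)$ when $u$ is fixed. Put $F_k^n=f_{k+1}\circ\cdots\circ f_n$, with $F_n^n$ the identity.
Thus $F_k^n(s_n(u))=s_k(u)$ for every $u$.

\begin{lemma}\label{lem:U}
Fix $u>0$ and $k\ge1$. For $\lambda>0$, the sequence $F_k^n(\lambda s_n)$ is nondecreasing in $n$ if $\lambda\le1$ and
nonincreasing if $\lambda\ge1$. Its limit $U_k(\lambda)$ lies between $s_k$ and $\lambda s_k$, and $U_k$ is a complete
Bernstein function. If $\Delta(u)=\infty$, then $U_k\equiv s_k$. If $\Delta$ is finite everywhere, then $U_k(0+)=0$ and
$U_k(\infty)=\infty$.
\end{lemma}

\begin{proof}
Since $f_{n+1}(s)$ increases and $f_{n+1}(s)/s$ decreases, $f_{n+1}(\lambda s_{n+1})$ lies between $s_n$ and $\lambda s_n$.
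This gives the monotonicity and the bounds. The closure properties above show that $U_k$ is a complete Bernstein function.

Let $\Delta(u)=\infty$, $\lambda>1$ and $u'>u$. By Corollary~\ref{cor:ratio}, $\lambda s_n(u)\le s_n(u')$ for large $n$, so
$U_k(\lambda)\le s_k(u')$. Letting $u'\downarrow u$, we see that $U_k=s_k$ on $[1,\infty)$, and hence everywhere by analyticity.

If $\Delta$ is finite everywhere, then for each $u'$ there is $C$ such that $C^{-1}\le s_n(u')/s_n(u)\le C$ for all $n$. Hence
$U_k(1/C)\le s_k(u')\le U_k(C)$. The value $s_k(u')$ ranges over all of $(0,\infty)$, which finishes the proof.
\end{proof}

Define $\Phi_w^n(\lambda)=\lambda$ for $|w|=n$, and $\Phi_v^n(\lambda)=\sum_xh(\gamma_{vx}\Phi_{vx}^n(\lambda))$ for $|v|<n$.
The variable $\Phi_v^n(\lambda)$ depends only on the weights of the strict descendants of $v$. By (P) and downward induction,
\begin{equation}\label{eq:Philaw}
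  \Phi_v^n(\lambda)\overset{d}{=}H_{k+1}\big(F_{k+1}^n(\lambda)\big),\qquad|v|=k<n.
\end{equation}
The next proposition provides the factors, which solve the same recursion on the whole tree.

\begin{proposition}\label{prop:Psi}
Fix $u>0$. On an extension of the probability space there are variables $\Psi_v\in(0,\infty)$, indexed by all the vertices,
with the following properties.
\begin{itemize}
\item[(a)] $\Psi_v=\sum_xh(\gamma_{vx}\Psi_{vx})$ for every $v$.
\item[(b)] For each $k$, the $\Psi_v$ with $|v|=k$ are i.i.d.\ with the law of $H_{k+1}(s_{k+1})$, and are independent of
$(\gamma_w)_{|w|\le k}$. In particular $\|\Psi_v\|_{\alpha_k}=s_k$ if $k\ge1$.
\item[(c)] The pair $(\gamma,\Psi)$ is independent of all the $\sigma_i^{k,x}$ and $T_i^{k,x}$.
\end{itemize}
\end{proposition}

\begin{proof}
Given $n$, choose the $\Psi_w$ with $|w|=n$ as in (b), and define $\Psi_v$ for $|v|<n$ by (a). Since
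$\|\Psi_w\|_{\alpha_n}=f_{n+1}(s_{n+1})=s_n$, property (P) shows that (b) also holds at level $n-1$. The laws of
$(\gamma_v,\Psi_v)_{|v|\le n}$ so obtained are therefore consistent in $n$. Apply Kolmogorov's extension theorem, and take the
dynamical variables to be independent of the result.
\end{proof}

\section{Limiting clocks}\label{sec:clocks}

Fix $u>0$ and the corresponding $\Psi$. Let $\GG_k$ be generated by the $\gamma_v$ with $|v|\le k$ and by the
$\sigma_i^{j,x},T_i^{j,x}$ with $j\le k$. Let $\GG_\infty=\bigvee_k\GG_k$ and $\HH_k=\sigma(\GG_k,\gamma,\Psi)$.

\begin{definition}
A \emph{$k$-interval}, $k\ge0$, is an interval $J=[a,b)$ with $\GG_k$-measurable endpoints $0\le a<b<\infty$. For $n\ge k$ and
$|w|=n$, put
\[
  J_n=\big[\theta_{k+1}^n(a),\theta_{k+1}^n(b)\big),
  \qquad
  L_w(J)=\int_{J_n}\ind\{X_n(t)=w\}\,dt .
\]
Put also $R(J)=\sum_{|v|=k}g_{k+1}(L_v(J))$. For a sojourn $I=[a,b)$ of level $k$, let $I^-$ and $I^+$ be the $k$-intervals
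$[0,a)$ and $[0,b)$.
\end{definition}

The interval $J_n$ is an $n$-interval of length $|J_n|=\sum_{|w|=n}L_w(J)$, and $0<R(J)\le d_{k+1}|J|$. The marks of level $n+1$ are
independent of $\GG_n$, so they almost surely miss the endpoints of $J_n$. Hence $J_{n+1}=\{t:\Xi_{n+1}^{-1}(t)\in J_n\}$. In particular,
for $k\le n$,
\begin{equation}\label{eq:coord}
  \text{the $k$-th coordinate of $X_n(t)$ equals $x$}\iff t\in\bigcup_i\,(I_i^{k,x})_n .
\end{equation}

\begin{lemma}\label{lem:branch}
Let $J^1,\ldots,J^r$ be disjoint $n$-intervals. Given $\HH_n$, the variables $L_{vx}(J^j)$, for $|v|=n$, $x\in\sN$ and $j\le r$,
are independent, and
\[
  \sE\big[e^{-\lambda L_{vx}(J^j)}\,\big|\,\HH_n\big]=\exp\{-L_v(J^j)\,h(\lambda\gamma_{vx})\}.
\]
Consequently, for a $k$-interval $J$ and $n>k$,
\begin{align}
  \sE\big[e^{-\lambda|J_n|}\,\big|\,\HH_k\big]&=\exp\Big\{-\sum_{|v|=k}L_v(J)\,\Phi_v^n(\lambda)\Big\},\label{eq:quenched}\\
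  \sE\big[e^{-\lambda|J_n|}\,\big|\,\GG_k\big]&=\exp\big\{-R(J)\,F_{k+1}^n(\lambda)^{\alpha_{k+1}}\big\}.\label{eq:annealed}
\end{align}
\end{lemma}

\begin{proof}
The variable $L_{vx}(J^j)$ is the sum of $\gamma_{vx}T_i^{n+1,x}$ over the marks $\sigma_i^{n+1,x}$ that fall in
$\{t\in J^j:X_n(t)=v\}$. These sets are $\GG_n$-measurable, are disjoint as $(v,j)$ varies, and have lengths $L_v(J^j)$. For a mean one exponential $T$,
$1-\sE e^{-tT}=h(t)$. The first claim follows. Iterating it gives \eqref{eq:quenched}, as in \cite[Proposition 4.2]{FP}.
The $\Phi_v^n(\lambda)$ with $|v|=k$ are independent of each other and of $\GG_k$, so \eqref{eq:Philaw} and \eqref{eq:g} give
\eqref{eq:annealed}.
\end{proof}

For a $k$-interval $J$ and $n\ge\max(k,1)$, define the rescaled and the adjusted clock increments
\[
  A_n(J)=s_n|J_n|,\qquad\tA_n(J)=\sum_{|w|=n}\Psi_wL_w(J).
\]

\begin{theorem}\label{thm:clock}
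For every $k$-interval $J$, the limit $A(J)=\lim_n\tA_n(J)$ exists almost surely in $[0,\infty]$. It has the following properties.
\begin{itemize}
\item[(a)] $\sE[e^{-\lambda A(J)}\mid\GG_k]=\exp\{-R(J)\,U_{k+1}(\lambda)^{\alpha_{k+1}}\}$ for $\lambda>0$.
\item[(b)] If $\Delta(u)=\infty$, then $A(J)\in\{0,\infty\}$ almost surely. If $\Delta$ is finite everywhere, then $0<A(J)<\infty$ almost
surely.
\item[(c)] For intervals $J^1,\ldots,J^r$ of any levels and any $\GG_\infty$-measurable random element $\xi$ of a Polish space,
$(\xi,(A_n(J^j))_{j\le r})$ converges in distribution to $(\xi,(A(J^j))_{j\le r})$.
\item[(d)] $A_n(J)\to A(J)$ in probability if $\alpha_n\to1$ or if $\Delta(u)=\infty$. The convergence is almost sure under \eqref{eq:sum}.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:branch} and Proposition~\ref{prop:Psi}(a),
\[
  \sE\big[e^{-\tA_{n+1}(J)}\,\big|\,\HH_n\big]
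  =\exp\Big\{-\sum_{|v|=n}L_v(J)\sum_xh(\gamma_{vx}\Psi_{vx})\Big\}=e^{-\tA_n(J)} .
\]
This bounded martingale converges, so $A(J)$ exists. Clearly $A(J_n)=A(J)$, and $A$ is additive on adjacent intervals.

Next, let $J^1,\ldots,J^r$ have levels less than $n$. We claim that
\begin{equation}\label{eq:samelaw}
  (\tA_n(J^j))_{j\le r}\ \text{ and }\ (A_n(J^j))_{j\le r}\ \text{ have the same law given }\GG_{n-1}.
\end{equation}
By passing to $J^j_{n-1}$ and splitting, we may assume that they are disjoint $(n-1)$-intervals. Given $\HH_{n-1}$, the Laplace transform of the first
vector is
\[
  \exp\Big\{-\sum_j\sum_{|v|=n-1}L_v(J^j)\sum_xh(\lambda_j\gamma_{vx}\Psi_{vx})\Big\}.
\]
That of the second vector is the same expression with $s_n$ in place of $\Psi_{vx}$. In both cases the point sets attached to the various $v$ are independent of each
other and of $\GG_{n-1}$. By (P) they have the same law in the two cases. This proves \eqref{eq:samelaw}.

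Part (a) follows from \eqref{eq:samelaw}, \eqref{eq:annealed} and Lemma~\ref{lem:U}. Part (b) follows from (a) and Lemma~\ref{lem:U}. Part (c)
follows from \eqref{eq:samelaw} when $\xi$ is measurable with respect to some $\GG_j$, and a general $\xi$ is a limit in probability of such
elements.

For (d), drop $J$ from the notation and put
\[
  M_n=\sE[e^{-A}\mid\GG_n]=\exp\{-s_{n+1}^{\alpha_{n+1}}R(J_n)\},\qquad n\ge k.
\]
The second equality is (a) for the $n$-interval $J_n$. By \eqref{eq:annealed} and \eqref{eq:samelaw},
\begin{equation}\label{eq:stable}
  \sE[e^{-\lambda A_n}\mid\GG_{n-1}]=\sE[e^{-\lambda\tA_n}\mid\GG_{n-1}]=(M_{n-1})^{\lambda^{\alpha_n}} .
\end{equation}
Let $r_n=2^{\alpha_n}\in(1,2)$. Given $\GG_{n-1}$, both $e^{-A_n}$ and $e^{-\tA_n}$ have mean $M_{n-1}$ and variance
$M_{n-1}^{r_n}-M_{n-1}^2$. Hence
\begin{equation}\label{eq:var}
  \sE\big(e^{-A_n}-e^{-\tA_n}\big)^2\le4\,\sE\big[M_{n-1}^{r_n}-M_{n-1}^2\big].
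\end{equation}
For $y\in(0,1]$ we have $y^{r_n}-y^2\le(2-r_n)\,y\log(1/y)\le2(1-\alpha_n)$. So \eqref{eq:var} tends to zero if $\alpha_n\to1$, and is summable
under \eqref{eq:sum}.

By concavity of $y^{r_n-1}$ we also have $y^{r_n}-y^2\le y-y^2\le(y-y^{r_n})/(r_n-1)$. By \eqref{eq:stable}, the right side of \eqref{eq:var} is then at
most $4(r_1-1)^{-1}\sE[e^{-\tA_n}-e^{-2\tA_n}]$. If $\Delta(u)=\infty$, this tends to zero by (b).
\end{proof}

To pass from clocks to processes, we need to know that the limit has lost no time to the labels that tend to infinity.

\begin{proposition}\label{prop:cover}
For every $k\ge1$ and $t>0$, there is almost surely exactly one sojourn $I$ of level $k$ such that $A(I^-)<t<A(I^+)$.
\end{proposition}

\begin{proof}
Let $\alpha=\alpha_{k+1}$. On an auxiliary space, take a subordinator $Z$ with Laplace exponent $U_{k+1}$, sent to $\infty$ when killed, and an
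independent variable $S_\alpha$. By Theorem~\ref{thm:clock}(a), the law of $A(J)$ given $\GG_k$ is that of $Z(y^{1/\alpha}S_\alpha)$ with $y=R(J)$.

Until it is killed, $Z$ is either strictly increasing or a compound Poisson process, possibly of rate zero, with absolutely continuous jumps. In
both cases it almost surely spends no time at $t$. Since $S_\alpha$ has a density, $\sP(A(J)=t)=0$.

The passage time $\varsigma=\inf\{z:Z(z)>t\}$ is almost surely positive, and it is finite because $U_{k+1}\not\equiv0$. Hence $\omega=(\varsigma/S_\alpha)^\alpha$ has an
absolutely continuous law $\mu$ on $(0,\infty)$, and $\sP(A(J)<t\mid\GG_k)=\mu\big((R(J),\infty)\big)$. It follows that
\begin{equation}\label{eq:cover}
  \sP\big(A(I^-)<t<A(I^+)\,\big|\,\GG_k\big)=\mu\big((R(I^-),R(I^+))\big).
\end{equation}
Both $A$ and $R$ are monotone under inclusion. As $I$ ranges over the sojourns of level $k$, the events on the left are therefore disjoint, and so
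are the intervals on the right.

By \eqref{eq:coord}, the intervals $I_{k+1}$ cover almost all of $[0,\infty)$. Thus
\[
  \sum_I\big(e^{-|(I^-)_{k+1}|}-e^{-|(I^+)_{k+1}|}\big)=1 .
\]
Conditioning on $\GG_k$ and using \eqref{eq:annealed}, we get $\sum_I(e^{-R(I^-)}-e^{-R(I^+)})=1$. So the intervals $(R(I^-),R(I^+))$ also cover almost all
of $(0,\infty)$. Since $\mu$ is absolutely continuous, the probabilities \eqref{eq:cover} sum to one.
\end{proof}

\section{Convergence}\label{sec:conv}

An \emph{array} is a family $\bz=(z^-_{k,x,i},z^+_{k,x,i})_{k,x,i\in\sN}$ of elements of $[0,\infty]$ such that
$z^-_{k,x,i}\le z^+_{k,x,i}\le z^-_{k,x,i+1}$, and such that for each $k$ the intervals $[z^-_{k,x,i},z^+_{k,x,i})$ are disjoint. Let $\Pi(\bz)$ be the
path whose $k$-th coordinate is $x$ on $\bigcup_i[z^-_{k,x,i},z^+_{k,x,i})$, and is $\infty$ outside all these sets.

\begin{lemma}\label{lem:Pi}
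Let $\bz_n\to\bz$ entry by entry.
\begin{itemize}
\item[(a)] If $t_n\to t$, and $t$ is interior to an interval of $\bz$ at every level, then $\Pi(\bz_n)(t_n)\to\Pi(\bz)(t)$.
\item[(b)] Suppose that the paths $\Pi(\bz_n)$ are c\`adl\`ag. Suppose also that the entries of $\bz$ are positive, finite and distinct, and tend to infinity with $i$
for each $(k,x)$. Then $\Pi(\bz)$ is c\`adl\`ag, and $\Pi(\bz_n)\to\Pi(\bz)$ in the Skorohod topology.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), each coordinate is eventually equal to its limit. For (b), define $\Pi^K$ like $\Pi$, using only the intervals with $k,x\le K$. For every array,
the two paths are at uniform distance at most $1/K+2^{-K}$. The path $\Pi^K(\bz)$ is a right continuous step function with finitely many jumps in bounded
sets, so $\Pi(\bz)$ is c\`adl\`ag.

Fix a horizon $b$. Only finitely many of the entries of $\bz$ used by $\Pi^K$ are at most $b+2$. For large $n$, the corresponding entries of $\bz_n$ are in the
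same order. By monotonicity in $i$, the other entries of $\bz_n$ used by $\Pi^K$ then exceed $b+1$. The piecewise linear time change that matches the two finite
sets tends uniformly to the identity, and it carries one truncated path to the other on $[0,b]$. Now let $K\to\infty$.
\end{proof}

For fixed $u$, let $\bA_n$ be the array with entries $A_n((I_i^{k,x})^\pm)$ for $k\le n$, and $0$ for $k>n$. Let $\bA$ be the array with entries
$A((I_i^{k,x})^\pm)$, and put $Y^u=\Pi(\bA)$. By \eqref{eq:coord},
\[
  X_n(\,\cdot\,/s_n(u))=\Pi(\bA_n).
\]
Lemma~\ref{lem:Pi} transfers each mode of convergence of $\bA_n$ to the paths. For convergence in probability we argue along subsequences, and for convergence
in distribution we use Skorohod's representation theorem.

We also need a bound for small times. For a $k$-interval $J$ and $n>k$, Markov's inequality and \eqref{eq:annealed} give
\begin{equation}\label{eq:small}
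  \sP\big(|J_n|\le\tau_n(t)\big)\le e\,\sE\exp\{-R(J)\,s_{k+1}(1/t)^{\alpha_{k+1}}\}.
\end{equation}
The right side does not depend on $n$, and tends to zero as $t\downarrow0$. If $J=(I_1^{k,x})^-$, then $|J_n|$ is the time at which $X_n$ first enters the open and
closed set $\{y:y_k=x\}$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Consider first a time $t$ with $\Delta(1/t)=\infty$, and take $u=1/t$. By Theorem~\ref{thm:clock}(d), Proposition~\ref{prop:cover} and Lemma~\ref{lem:Pi}(a),
$X_n(\tau_n(t))$ converges in probability to $V(t):=Y^u(1)$. This limit is $\GG_\infty$-measurable up to null sets.

If there are other times, fix one $u_0$ with $\Delta(u_0)<\infty$, together with its factors. Whenever $\Delta(1/t)<\infty$, Corollary~\ref{cor:ratio} shows that
$s_n(u_0)\tau_n(t)$ converges to some $t'\in(0,\infty)$. Put $V(t):=Y^{u_0}(t')$.

Given finitely many times, apply Theorem~\ref{thm:clock}(c) for $u_0$, taking as $\xi$ the values of $V$ at the times of the first kind. With
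Proposition~\ref{prop:cover} and Lemma~\ref{lem:Pi}(a), this gives joint convergence in distribution. If $\alpha_k\to1$, Theorem~\ref{thm:clock}(d) gives
convergence in probability at the times of the second kind too.

The coordinates of $V(t)$ are finite by Proposition~\ref{prop:cover}. By \eqref{eq:small}, $\sP(V_k(t)=x)\to0$ as $t\downarrow0$, for all $k,x\in\sN$. Hence
$V(t)\to\binf$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The last assertion follows from \eqref{eq:dbound}.

\emph{Convergence under {\rm(a)}.} Take $u=1$ and $Y=Y^1$. Each $\Xi_k$ is strictly increasing, and the marks of level $k$ are almost surely distinct and miss any given
countable set of $\GG_{k-1}$-measurable times. So the endpoints of the sojourns of levels at most $K$, carried by the clocks to the time axis of $X_K$, are positive and
distinct. By additivity and Theorem~\ref{thm:clock}(b), the entries of $\bA$ are positive, finite and distinct.

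They also tend to infinity with $i$. Indeed, for each integer $t$, Proposition~\ref{prop:cover} gives a sojourn $I$ of level $k$ with $A(I^+)>t$, and $I_i^{k,x}$ comes after
$I$ for large $i$. Lemma~\ref{lem:Pi}(b) and Theorem~\ref{thm:clock}(c),(d) now give the three convergence statements. The coordinates of $Y(t)$ are finite by
Proposition~\ref{prop:cover}, and so (b) holds.

\emph{The conditions on $\alpha_k$ are necessary.} Let $J=(I_1^{1,1})^-$. The entrance time into an open and closed set is a continuous functional on Skorohod space. So if
the paths converge in probability, or almost surely, then $A_n(J)$ converges in the same sense. Its limit has the law of $A(J)$, and thus lies in $(0,\infty)$. Write
\[
  A_n(J)=(-\log M_{n-1})^{1/\alpha_n}\,\xi_n,\qquad n\ge2.
\]
The variable $\xi_n$ is $\GG_n$-measurable. By \eqref{eq:stable} it is independent of $\GG_{n-1}$ and has the law of $S_{\alpha_n}$. Also
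$M_n\to\sE[e^{-A(J)}\mid\GG_\infty]\in(0,1)$ almost surely. Hence the independent variables $\xi_n$ converge in the sense considered, and their limit must be constant.
This forces $\alpha_n\to1$, and the constant is $1$.

In the almost sure case, the second Borel--Cantelli lemma gives $\sum_n\sP(\xi_n>2)<\infty$. The L\'evy measure of $S_\alpha$ gives mass
$2^{-\alpha}/\Gamma(1-\alpha)\ge(1-\alpha)/2$ to $(2,\infty)$. Therefore $\sP(\xi_n>2)\ge1-e^{-(1-\alpha_n)/2}$, and \eqref{eq:sum} follows.

\emph{{\rm(b)} implies {\rm(a)}.} Suppose that $\Delta(u_0)=\infty$, and that $X_n(b_n\,\cdot)$ converges in distribution along a subsequence, to which we restrict $n$.
Write $b_n=\tau_n(t_n)$.

Assume first that $t_n\to0$. For $b\ge1$, Corollary~\ref{cor:ratio} gives $b\,b_n\le\tau_n(bt_n)$. By \eqref{eq:small}, the probability that $X_n(b_n\,\cdot)$ enters
$\{y_k=x\}$ before time $b$ tends to zero, for all $k,x$ and $b$. So the limit is the constant path $\binf$.

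Otherwise there is $u\ge u_0$ such that $t_n\ge1/u$ along a further subsequence. The entrance time of $X_n(b_n\,\cdot)$ into $\{y_1=1\}$ is then at most
$s_n(u)|J_n|$, with $J$ as above. Since $\Delta(u)=\infty$, Theorem~\ref{thm:clock} shows that this bound converges in probability to a variable that vanishes with
positive probability. Hence the limit process starts in $\{y_1=1\}$ with positive probability. This is impossible, because $X_n(0)=\binf$ and evaluation at time zero
is continuous.
\end{proof}

\begin{remark}
For every sequence $(\alpha_k)$ there are constants satisfying {\rm(a)}, so all three modes of convergence occur. Indeed, by \eqref{eq:mecke}, $f_k(s)$ and
$\delta_k(s)$ depend on $(c_k,s)$ only through $m=d_ks^{\alpha_k}$. As $m\to0$ we have $\delta_k\to0$, because $\sE B^{p-1}=\infty$ in that formula. Choosing $c_2,c_3,\ldots$
successively and large enough, we can make $s_k(k)$ so small that $\delta_{k+1}(s_{k+1}(k))\le2^{-k}$, whatever $c_{k+1}$ is. Then {\rm(a)} holds by monotonicity.
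\end{remark}

Before proving Theorem~\ref{thm:C} we describe $V$ when $\Delta\equiv\infty$.

\begin{proposition}\label{prop:step}
If $\Delta\equiv\infty$, then $X_n(\tau_n(t_n))\to V(t)$ in probability whenever $t_n\to t>0$. Moreover $V$ has a version whose coordinates are $\sN$-valued step
functions, each with finitely many jumps in every compact subset of $(0,\infty)$.
\end{proposition}

\begin{proof}
Let $J$ be a $k$-interval, and write $A^t(J)$ for $A(J)$ with $u=1/t$. By Theorem~\ref{thm:clock}, $|J_n|/\tau_n(t)\to A^t(J)\in\{0,\infty\}$ in probability, and
\begin{equation}\label{eq:zeta}
  \sP\big(A^t(J)=0\,\big|\,\GG_k\big)=\exp\{-R(J)\,s_{k+1}(1/t)^{\alpha_{k+1}}\}.
\end{equation}
If $t<t'$, then $A^t(J)\ge A^{t'}(J)$ almost surely. Let $\zeta(J)$ be the infimum of the positive rationals $t$ with $A^t(J)=0$. Then $\tau_n^{-1}(|J_n|)\to\zeta(J)$
in probability. The right side of \eqref{eq:zeta} is continuous in $t$ and increases from $0$ to $1$. So $\zeta(J)$ has a continuous law on $(0,\infty)$, and for each
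$t$ the events $\{A^t(J)=0\}$ and $\{\zeta(J)<t\}$ agree almost surely.

Let $\bzeta$ be the array with entries $\zeta((I_i^{k,x})^\pm)$. It is the limit in probability of the arrays $\tau_n^{-1}(|(I^\pm)_n|)$, whose paths are $X_n\circ\tau_n$. By
Proposition~\ref{prop:cover}, each fixed $t>0$ is almost surely interior to an interval of $\bzeta$ at every level. Lemma~\ref{lem:Pi}(a) gives the first claim, and shows
that $\Pi(\bzeta)$ is a version of $V$.

Fix a level $k$ and rationals $0<t_1<t_2$. Suppose that $[\zeta(I^-),\zeta(I^+))$ meets $[t_1,t_2]$. Then $I$ comes no later than the sojourn whose interval contains $t_2$.
Also $A^t(I^-)=0$ and $A^t(I^+)=\infty$ for some rational $t>t_1$, so that $A^{t_1}(I)=\infty$. For each integer $N$, \eqref{eq:zeta} gives
\[
  \sum_{I\subset[0,N)}\sP\big(A^{t_1}(I)=\infty\,\big|\,\GG_k\big)\le N\,d_{k+1}\,s_{k+1}(1/t_1)^{\alpha_{k+1}}<\infty .
\]
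Hence only finitely many intervals of $\bzeta$ of level $k$ meet $[t_1,t_2]$. They are closed on the left, open on the right, and together contain every rational in
$[t_1,t_2]$. They therefore cover $[t_1,t_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put
\[
  q_k=\Big(\frac{c_k\Gamma(1-\alpha_k)}{\alpha_k}\Big)^{1/\alpha_k}
     =\Big(\frac{\Gamma(1-\alpha_k)}{\Gamma(1-\alpha_k/\alpha_{k+1})}\Big)^{1/\alpha_k}.
\]
For $|v|=k-1$, the sum $\sum_x\gamma_{vx}$ has the law of $q_kS_{\alpha_k}$. Since $\Gamma$ decreases on $(0,1)$, we have $q_k<1$, and so
$d_k=\Gamma(1+\alpha_k)q_k^{\alpha_k}<1$. By monotone convergence and the formula for stable moments,
\begin{equation}\label{eq:slope}
  \frac{f_k(s)}{s}\ \uparrow\ \|q_kS_{\alpha_k}\|_{\alpha_{k-1}}=\frac{q_k}{q_{k-1}}\qquad\text{as }s\downarrow0 .
\end{equation}
Thus $q_ks_k(u)$ is nondecreasing in $k$, and
\[
  m_k=m_k(u):=d_ks_k^{\alpha_k}=\Gamma(1+\alpha_k)(q_ks_k)^{\alpha_k}
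\]
is bounded away from zero. By \eqref{eq:dbound}, for each $u$ the sum $\Delta(u)$ is finite if and only if \eqref{eq:sum} holds.

Since $s_k=f_{k+1}(s_{k+1})$, the bounds \eqref{eq:fbound} can be written as
\begin{gather}
  \beta_k\log m_{k+1}-\beta_{k-1}\log m_k=\beta_{k-1}(\eta_k-\log d_k),\label{eq:rec}\\
  0\le\eta_k\le(1-\alpha_k)\log(1+1/m_{k+1}).\notag
\end{gather}
By the definition of $a_n$,
\[
  \beta_n\log(a_ns_n)=\sum_{k<n}\beta_{k-1}\log d_k+\beta_{n-1}\log m_n .
\]
Sum \eqref{eq:rec} over $K\le k<n$, and note that $\sum_{k\ge K}\beta_{k-1}(1-\alpha_k)\le\beta_{K-1}$. We find that
$\Lambda(u)=\lim_n(a_ns_n(u))^{\beta_n}$ exists in $(0,\infty)$, and that for every $K\ge1$
\begin{equation}\label{eq:Lambda}
  \log\Lambda(u)=\sum_{k<K}\beta_{k-1}\log d_k+\beta_{K-1}\log m_K+\sum_{k\ge K}\beta_{k-1}\eta_k .
\end{equation}

(i) Under \eqref{eq:sum}, $\beta_n$ has a positive limit. So $a_n/\tau_n(1)=a_ns_n(1)$ tends to some $\kappa\in(0,\infty)$, and Theorem~\ref{thm:B} gives the
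convergence. The sequence $a_n$ decreases because $a_n<a_n^{\alpha_n}=a_{n-1}d_n$, where $a_0=1$. Its limit is positive exactly when $\sum_k\log d_k$ converges. From
$\Gamma(1+y)=y\Gamma(y)$ we obtain
\begin{equation}\label{eq:dk}
  \begin{split}
  d_k&=\frac{\alpha_{k+1}-\alpha_k}{1-\alpha_k}\cdot
      \frac{\Gamma(1+\alpha_k)\Gamma(2-\alpha_k)}{\alpha_{k+1}\Gamma(2-\alpha_k/\alpha_{k+1})}\\
     &=\Big(1-\frac{1-\alpha_{k+1}}{1-\alpha_k}\Big)\big(1+O(1-\alpha_k)\big).
  \end{split}
\end{equation}
So that series converges exactly under \eqref{eq:FP}, as was also shown in \cite[Lemma 4.8]{FP}.

(ii) Now $\Delta\equiv\infty$ and $\beta_n\to0$. By Corollary~\ref{cor:ratio},
\begin{equation}\label{eq:infinite}
  q_ns_n(u)\ge\frac{q_1u}2\cdot\frac{s_n(u)}{s_n(u/2)}\longrightarrow\infty ,
\end{equation}
so $m_n\to\infty$. By \eqref{eq:rec}, $\beta_{k-1}\log m_k$ increases with $k$. If $m_K\ge e$, it follows that $m_k\ge\log m_k\ge\beta_{K-1}/\beta_{k-1}$ for $k\ge K$.
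Hence
\[
  C(u):=\sum_k\frac{1-\alpha_k}{m_k(u)}<\infty,
\]
and $C$ is nonincreasing. By \eqref{eq:dbound}, $1\le(1-\delta_k(s_k))/\alpha_k\le1+(1-\alpha_k)/(\alpha_1m_k)$. So \eqref{eq:chain} gives
\[
  \alpha_1e^{-C(u)/\alpha_1}\le\beta_n\frac{d\log s_n(u)}{d\log u}\le1 .
\]
Therefore $\Lambda$ is continuous and strictly increasing.

We claim that its range is $(1/t_*,\infty)$. Formula \eqref{eq:Lambda} with $K=1$ gives $\Lambda(u)\ge d_1u^{\alpha_1}$, so $\Lambda$ is unbounded. The same formula, with $K$ such that
$m_K>1$, gives $\Lambda(u)>1/t_*$. Finally, given $K$, choose $u$ with $m_K(u)=1$. Then $m_k\ge1$ for $k\ge K$, and
\[
  \log\Lambda(u)\le\sum_{k<K}\beta_{k-1}\log d_k+\beta_{K-1}\log2 .
\]
The right side tends to $-\log t_*$ as $K\to\infty$. This proves the claim.

Define $\chi(t)=1/\Lambda^{-1}(1/t)$ for $0<t<t_*$. For every $t'>0$,
\[
  \Big(\frac{a_nt^{1/\beta_n}}{\tau_n(t')}\Big)^{\beta_n}\longrightarrow t\,\Lambda(1/t').
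\]
The limit exceeds $1$ if $t'<\chi(t)$, and is less than $1$ if $t'>\chi(t)$. Thus $\tau_n^{-1}(a_nt^{1/\beta_n})\to\chi(t)$, and Proposition~\ref{prop:step} completes the proof.
\end{proof}

\section{Empirical measure}\label{sec:emp}

In this section we assume \eqref{eq:const} and $\alpha_k\to1$. For a vertex $v$, let $[v]$ be the set of sequences that begin with $v$, and let $[v]_n$ be the set of
descendants of $v$ at level $n$. By \cite[Proposition 3.4]{FP}, the limit
\[
  W(v)=\lim_{n\to\infty}\sum_{w\in[v]_n}(\gb_w/\gb_v)^{\alpha_{n+1}}
\]
exists almost surely and has the law of $S_{\alpha_{k+1}}$, where $k=|v|$. The numbers $\gb_vW(v)/W(\emptyset)$ are the weights of Ruelle's probability
cascade~\cite{R}. We first record the answer to \cite[Remark 4.7]{FP}.

\begin{corollary}
If \eqref{eq:sum} fails, then for every $t>0$ both $\theta_1^n(t)$ and the adjusted clock $\sum_{|w|=n}W(w)L_w([0,t))$ of~\cite{FP} tend to zero in probability.
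\end{corollary}

\begin{proof}
For $|w|=n$ we have $\|W(w)\|_{\alpha_n}=1/q_n>1$. As in \eqref{eq:samelaw}, the adjusted clock has the law of $\theta_1^n(t)/q_n$. By \eqref{eq:infinite}, for every $u$ we have
$1/q_n\le s_n(u)$ for large $n$. So \eqref{eq:annealed} gives $\liminf_n\sE e^{-\theta_1^n(t)/q_n}\ge e^{-g_1(t)u^{\alpha_1}}$. Let $u\downarrow0$.
\end{proof}

From now on assume \eqref{eq:sum}, take $u=1$, and let $Q=\lim_nq_ns_n\in(0,\infty]$. We know that $a_ns_n\to\kappa$, and
$q_n/a_n=(\Gamma(1+\alpha_n)a_{n-1})^{-1/\alpha_n}$. By Theorem~\ref{thm:C}(i), $Q<\infty$ if and only if \eqref{eq:FP} holds.

\begin{proposition}\label{prop:mean}
If $J$ is a $k$-interval on which $X_k$ is constant and equal to $v\in\sN^k$, then
\[
  \sE[A(J)\mid\gamma,\GG_k]=Q\,W(v)\,|J|\quad\text{almost surely.}
\]
\end{proposition}

\begin{proof}
The vertex $v$ is $\GG_k$-measurable, and we condition on its value. By \eqref{eq:slope}, $F_j^n(s)/s\uparrow q_n/q_j$ as $s\downarrow0$. Hence
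$U_j(\lambda)\le\lambda Q/q_j$. On the other hand, $U_j(\lambda)\ge F_j^n(\lambda s_n)$ for $\lambda\le1$ and all $n\ge j$, by Lemma~\ref{lem:U}. It follows that
$U_j(\lambda)/\lambda\to Q/q_j$ as $\lambda\downarrow0$.

By \eqref{eq:quenched} and Theorem~\ref{thm:clock}(d), $\Phi_v^n(\lambda s_n)$ converges almost surely to
\[
  \phi(\lambda)=-|J|^{-1}\log\sE[e^{-\lambda A(J)}\mid\gamma,\GG_k].
\]
By \eqref{eq:Philaw}, $\phi(\lambda)$ has the law of $H_{k+1}(U_{k+1}(\lambda))$. Divide by $\lambda$ and let $\lambda\downarrow0$. We find that
$D:=|J|^{-1}\sE[A(J)\mid\gamma,\GG_k]$ has the law of $QS_{\alpha_{k+1}}$, which is that of $QW(v)$. This finishes the proof if $Q=\infty$.

If $Q<\infty$, it remains to show that $D\le QW(v)$. Let $\Sigma_n=s_n\sum_{w\in[v]_n}\gb_w/\gb_v$. Since $h(t)\le t$, we have $\Phi_v^n(\lambda s_n)\le\lambda\Sigma_n$. Moreover,
almost surely,
\[
  \sE[e^{-\lambda\Sigma_n}\mid\GG_{n-1}]
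  =\exp\Big\{-(\lambda q_ns_n)^{\alpha_n}\sum_{w\in[v]_{n-1}}(\gb_w/\gb_v)^{\alpha_n}\Big\}
  \longrightarrow e^{-\lambda QW(v)} .
\]
The cases $\lambda=1,2$ show that the conditional variance of $e^{-\Sigma_n}$ tends to zero, and hence that $\Sigma_n\to QW(v)$ in probability. Therefore
$\phi(\lambda)\le\lambda QW(v)$, and $D\le QW(v)$.
\end{proof}

For $|v|=k\ge1$, the process $Y$ is in $[v]$ exactly during the intervals $[A(I^-),A(I^+))$, where $I$ ranges over the sojourns of level $k$ on which $X_k=v$. We call these
intervals the \emph{visits} to $[v]$.

\begin{theorem}\label{thm:emp}
Assume \eqref{eq:const} and \eqref{eq:sum}. If \eqref{eq:FP} holds, then almost surely, for every vertex $v$,
\[
  \lim_{t\to\infty}\frac1t\int_0^t\ind\{Y(r)\in[v]\}\,dr=\frac{\gb_vW(v)}{W(\emptyset)} .
\]
If \eqref{eq:FP} fails, then for almost every environment each visit to each $[v]$ has infinite mean duration.
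\end{theorem}

\begin{proof}
The second claim is Proposition~\ref{prop:mean} with $Q=\infty$. For the first, let $|v|=k\ge1$, and consider the $0$-intervals $J^j=[j-1,j)$, $j\ge1$. Let $D_j=A(J^j)$, and let
$O_j$ be the time that $Y$ spends in $[v]$ between $D_1+\cdots+D_{j-1}$ and $D_1+\cdots+D_j$. The set $[v]$ is open and closed, so Theorems~\ref{thm:B}
and~\ref{thm:clock}(d) give
\[
  D_j=\lim_ns_n\sum_{|w|=n}L_w(J^j),\qquad O_j=\lim_ns_n\sum_{w\in[v]_n}L_w(J^j)
\]
almost surely. By Lemma~\ref{lem:branch} and induction on the level, the families $(L_w(J^j))_w$, $j\ge1$, are i.i.d.\ given $\gamma$, and $\sE[L_w(J^j)\mid\gamma]=\gb_w$. So the
pairs $(D_j,O_j)$ are i.i.d.\ given $\gamma$.

Proposition~\ref{prop:mean} gives $\sE[D_1\mid\gamma]=QW(\emptyset)<\infty$. The variable $O_1$ is the sum of $A(I)$ over the sojourns $I\subset(J^1)_k$ of level $k$ on which
$X_k=v$, and these have total length $L_v(J^1)$. The same proposition therefore gives $\sE[O_1\mid\gamma]=Q\,\gb_vW(v)$. The strong law of large numbers yields the limit along the times
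$D_1+\cdots+D_j$. The ratio of two consecutive such times tends to one, so the limit holds along all times.
\end{proof}

Under \eqref{eq:FP}, $Y$ is a linear time change of the process constructed in~\cite{FP}. Theorem~\ref{thm:emp} thus proves the formula proposed at the end of that paper, and it
does so without the strong Markov property assumed there. We have not addressed the Markov property of the limiting processes.

\end{document}
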